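\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\dt}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{On Barvinok rank three and planar embeddings\\ of directed metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Barvinok rank of a real matrix is the least inner dimension of a
factorization of it in max-plus arithmetic. Develin, Santos, and Sturmfels
asked whether, for fixed $r$, having Barvinok rank at most $r$ can be read
off from submatrices of bounded size. The answer is known to be positive for
$r\le 2$ and negative for $r=4$. This paper settles the case $r=3$: a matrix
has Barvinok rank at most three if and only if all of its submatrices with at
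most $400$ rows and $400$ columns do. Thus a bound exists exactly when
$r\le 3$. We deduce this from a Menger-type theorem: a finite directed metric
embeds isometrically into the tropical plane as soon as all its subspaces of
at most $20$ points do. With larger bounds, both theorems are stable under
additive errors. As an application, we obtain a polynomial-time
constant-factor approximation for fitting a tropical triangle to a point set
under the maximum error.
\end{abstract}

\section{Introduction}

The {\em Barvinok rank} (or {\em tropical factor rank}) of a real matrix
$A=(a_{ij})$ is the least $r$ for which there are reals $b_{ik},c_{kj}$ with
\begin{equation}\label{eqn:factor}
a_{ij}=\max_{1\le k\le r}\,(b_{ik}+c_{kj})\quad\mbox{for all $i,j$}.
\end{equation}
Many authors use $\min$ here; the two conventions correspond under
$A\mapsto -A$. Geometrically, (\ref{eqn:factor}) says that the columns of $A$
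lie in a tropical polytope with $r$ generators~\cite{DSS05,DS04}. The notion
comes from combinatorial optimization, where a factorization with fixed $r$
makes the maximum traveling salesman problem tractable~\cite{BJWW}.

A matrix over a field has rank at most $r$ if all its $(r+1)\times(r+1)$
submatrices do. Similarly, Barvinok rank one is detected by $2\times2$
submatrices, and Barvinok rank at most two by $3\times3$ submatrices;
see~\cite{DSS05}. Develin, Santos, and Sturmfels~\cite[Section 8]{DSS05}
asked whether there is always a number $N(r)$ such that Barvinok rank at most
$r$ is detected by submatrices of size at most $N(r)$.
Shitov~\cite{Shitov14a,Shitov14b} proved that there is no such number for
$r=4$. He also showed that deciding whether the rank is at most $r$ takes
polynomial time for $r=3$ and is NP-hard for each sufficiently large fixed
$r$. To our knowledge, the existence of $N(3)$ has remained undecided.

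Questions of this kind are classical in metric geometry. By a theorem of
Menger~\cite{Menger}, a metric space embeds isometrically into the Euclidean
plane if its subspaces of at most five points do. For the rectilinear plane,
Malitz and Malitz~\cite{MM92} proved the same with eleven points, and Bandelt
and Chepoi~\cite{BC96} obtained the optimal number six by means of tight
spans. A tropical factorization is also an isometric embedding, provided that
distances are allowed to be asymmetric. This leads to the following
questions:
\begin{itemize}
\item {\em Does the tropical plane, with its directed distance, satisfy a
Menger-type theorem?}
\item {\em Does $N(3)$ exist?}
\item {\em If all small submatrices are close to rank three, must the whole
matrix be close to rank three?}
\end{itemize}
We show that the answer is yes in all three cases.

Section~\ref{sec:metric} deals with directed metrics. We prove a $20$-point
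criterion (Theorem~\ref{thm:menger}) and a version with additive errors
(Theorem~\ref{thm:stable}). The main step is an explicit formula that leaves
only four possibilities for two of the three coordinates of an embedding. The
general plan of starting from a farthest pair, and of recovering the last
coordinate on the components of an auxiliary graph, is familiar from
algorithms for the rectilinear plane~\cite{Badoiu,Edmonds}.

In Section~\ref{sec:matrix} we pass to matrices, using the directed metric on
a tropical polytope studied by Hirai and Koichi~\cite{HK}. We obtain
$N(3)\le400$ (Theorem~\ref{thm:rank}) and its stable version
(Theorem~\ref{thm:rankstable}), and conclude that {\em $N(r)$ exists if and
only if $r\le3$} (Corollary~\ref{cor:N}). Section~\ref{sec:fit} gives
algorithmic consequences. We make no claim that our constants are optimal; in
particular, we do not determine the least value of $N(3)$.

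\paragraph{Notation.}
For $\lambda\in\RR$ put $\lambda_+=\max\{\lambda,0\}$. A {\em directed
metric} on a set $X$ is a function $d:X\times X\to\RR$ with $d(x,x)=0$ such
that every {\em detour}
\[
\dt{x,y,w}=d(x,y)+d(y,w)-d(x,w)
\]
is nonnegative. Neither symmetry nor nonnegativity of $d$ is required. For
$f:X\to\RR$ and $F=(f_1,\ldots,f_r):X\to\RR^r$, we write
\[
\partial f(x,y)=f(y)-f(x),\qquad D_F(x,y)=\max_k\partial f_k(x,y).
\]
Adding constants to the $f_k$, or permuting them, does not change $D_F$.

\section{Directed metrics in the tropical plane}\label{sec:metric}

Throughout this section, $d$ is a directed metric on a nonempty finite set
$X$. For $Y\subseteq X$ and $\epsilon\ge0$, an {\em $\epsilon$-embedding} of
$Y$ is a map $F:Y\to\RR^3$ with $|D_F-d|\le\epsilon$ on $Y\times Y$. Let
$\Delta(Y)$ be the least $\epsilon$ for which one exists. The minimum is
attained, since fixing a maximizing index $k$ for each pair leaves a linear
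program. Replacing $d$ by $d+\partial f$ amounts to adding $f$ to all three
coordinates, so these embeddings really take place in the tropical plane
$\RR^3/(1,1,1)\RR$.

The results of this section are the following.
\begin{Thm}\label{thm:menger}
The following conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\Delta(X)=0$.
\item[{\rm (b)}] $\Delta(Y)=0$ for every $Y\subseteq X$ with $|Y|\le20$.
\end{itemize}
\end{Thm}
\begin{Thm}\label{thm:stable}
If $\Delta(Y)\le\epsilon$ for every $Y\subseteq X$ with $|Y|\le68$, then
$\Delta(X)\le1739\,\epsilon$.
\end{Thm}
Section~\ref{subsec:two} lists the candidates for two coordinates.
Section~\ref{subsec:third} shows that, once two coordinates are given, the
existence of the third is a local matter. Section~\ref{subsec:proofs}
combines these facts.

\subsection{Four candidates for two coordinates}\label{subsec:two}

Fix a pair $(z,z')$ in $X$ maximizing $d(z,z')+d(z',z)$, and a point $u\in X$
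maximizing $\dt{z,u,z'}$. For $x\in X$ define
\begin{align*}
\kappa(x)&=\min\{\dt{z,x,z'},\ \dt{z,x,u},\ \dt{u,x,z'}\},\\
g^+(x)&=d(z,z')-d(x,z')+\kappa(x),\\
g^-(x)&=d(z,x)-\kappa(x).
\end{align*}
Fix also $u'\in X$ maximizing $\dt{z',u',z}$, and let $h^+,h^-$ be given by
the same formulas with $(z',z,u')$ in place of $(z,z',u)$. Put
$Z=\{z,z',u,u'\}$. The four pairs in $\{g^+,g^-\}\times\{h^+,h^-\}$ are
called {\em candidates}. They depend on $d$ and the above choices only, and
not on any embedding.

Given $g,h:X\to\RR$, an {\em $\eta$-completion} of $(g,h)$ on $Y$ is a
function $\varphi:Y\to\RR$ such that $(g,\varphi,h)$ is an $\eta$-embedding
of $Y$.

\begin{Lem}\label{lem:two}
Suppose that $Z\subseteq Y\subseteq X$ and $\Delta(Y)\le\epsilon$. Then some
candidate has a $47\epsilon$-completion on $Y$.
\end{Lem}
\begin{proof}
Take an $\epsilon$-embedding $F=(f_1,f_2,f_3)$ of $Y$, normalized so that
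\[
\partial f_1(z,z')\ge\partial f_2(z,z')\ge\partial f_3(z,z'),\qquad
f_1(z)=f_3(z')=0.
\]
We claim:
\begin{itemize}
\item[($*$)] For some $g\in\{g^+,g^-\}$, we have $|g-f_1|\le23\epsilon$ on
all of $Y$.
\end{itemize}
The normalization is preserved if we exchange $z$ with $z'$ and $f_1$ with
$f_3$. So ($*$) also yields $h\in\{h^+,h^-\}$ with $|h-f_3|\le23\epsilon$ on
$Y$. Replacing $(f_1,f_3)$ by $(g,h)$ changes $D_F$ by at most $46\epsilon$,
and the lemma follows.

We prove ($*$). Put $t=f_1-f_3$, so that
$t(z')-t(z)=D_F(z,z')+D_F(z',z)\ge0$. By the choice of $(z,z')$, for all
$x,y\in Y$ we have
\[
t(y)-t(x)\le D_F(x,y)+D_F(y,x)\le t(z')-t(z)+4\epsilon.
\]
Hence $t(z)-4\epsilon\le t\le t(z')+4\epsilon$ on $Y$. Let
$M=\max\{\partial f_1,\partial f_2\}$. Since
$\partial f_3=\partial f_1-\partial t$, we obtain the following for pairs in
$Y$:
\begin{equation}\label{eqn:M}
\begin{array}{ll}
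d\ge M-\epsilon&\mbox{on every pair},\\
d\le M+5\epsilon&\mbox{on every pair of the form $(z,x)$ or $(x,z')$},\\
d\le M+\epsilon&\mbox{on every pair $(x,y)$ with $t(x)\le t(y)$, such as
$(z,z')$}.
\end{array}
\end{equation}
Put $s=f_2-f_1$. Then $s(z')\le s(z)$ and
$M(x,y)=\partial f_1(x,y)+(s(y)-s(x))_+$. Let
\[
\alpha(x)=(s(x)-s(z))_+,\qquad \beta(x)=(s(z')-s(x))_+.
\]
At most one of these two numbers is positive. By (\ref{eqn:M}), for $x\in Y$,
\begin{align}
d(z,x)&\in f_1(x)+\alpha(x)+[-\epsilon,5\epsilon],\label{eqn:upper}\\
d(z,z')-d(x,z')&\in f_1(x)-\beta(x)+[-6\epsilon,2\epsilon],
\label{eqn:lower}\\
\dt{z,x,z'}&\in\alpha(x)+\beta(x)+[-3\epsilon,11\epsilon].\label{eqn:detour}
\end{align}
By (\ref{eqn:detour}) and the choice of $u$,
\begin{equation}\label{eqn:umax}
\alpha(x)+\beta(x)\le\alpha(u)+\beta(u)+14\epsilon\qquad(x\in Y).
\end{equation}
Write $\dt{\cdot}_M$ for detours computed with $M$ in place of $d$. By
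(\ref{eqn:M}), both of the differences
\begin{equation}\label{eqn:diff}
\dt{z,x,u}-\dt{z,x,u}_M,\qquad \dt{u,x,z'}-\dt{u,x,z'}_M
\end{equation}
are at least $-7\epsilon$. Moreover, one of them is at most $7\epsilon$: the
first if $t(x)\le t(u)$, and the second otherwise. We distinguish three cases
according to $u$. In each of them, $x\in Y$ is arbitrary.

Case 1: $\alpha(u)>0$. Then $s(u)>s(z)$, and
\begin{align*}
\dt{z,x,u}_M&=(s(x)-s(u))_++(s(z)-s(x))_+,\\
\dt{u,x,z'}_M&=(s(x)-s(u))_++\beta(x).
\end{align*}
Both are at least $\beta(x)$. Together with (\ref{eqn:detour}), this gives
$\kappa(x)\ge\beta(x)-7\epsilon$. If $\alpha(x)=0$, then
$\kappa(x)\le\beta(x)+11\epsilon$ by (\ref{eqn:detour}). If $\alpha(x)>0$,
then both $M$-detours equal $(\alpha(x)-\alpha(u))_+$, which is at most
$14\epsilon$ by (\ref{eqn:umax}). The upper bound on one of
(\ref{eqn:diff}) then gives $\kappa(x)\le21\epsilon$. Thus
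$\kappa(x)-\beta(x)\in[-7\epsilon,21\epsilon]$, and (\ref{eqn:lower}) implies
($*$) with $g=g^+$.

Case 2: $\beta(u)>0$. Then $s(u)<s(z')$, and
\begin{align*}
\dt{z,x,u}_M&=(s(u)-s(x))_++\alpha(x),\\
\dt{u,x,z'}_M&=(s(u)-s(x))_++(s(x)-s(z'))_+.
\end{align*}
Both are at least $\alpha(x)$, and both equal $(\beta(x)-\beta(u))_+$ when
$\beta(x)>0$. The argument of Case~1, with $\alpha$ and $\beta$ exchanged,
gives $\kappa(x)-\alpha(x)\in[-7\epsilon,21\epsilon]$. Now (\ref{eqn:upper})
implies ($*$) with $g=g^-$.

Case 3: $\alpha(u)=\beta(u)=0$. Then
$0\le\kappa(x)\le\dt{z,u,z'}\le11\epsilon$ and $0\le\beta(x)\le14\epsilon$.
So (\ref{eqn:lower}) implies ($*$) with $g=g^+$.
\end{proof}

\subsection{The third coordinate}\label{subsec:third}

In this subsection $g,h:X\to\RR$ are arbitrary, and completions are those of
$(g,h)$. In the exact case, a four-point condition suffices.
\begin{Lem}\label{lem:exact}
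If there is a $0$-completion on every set of at most $4$ points, then there
is a $0$-completion on $X$.
\end{Lem}
When errors are allowed, we must keep them from accumulating along long
chains of points.
\begin{Lem}\label{lem:approx}
Let $\eta\ge0$. If there is an $\eta$-completion on every set of at most $16$
points, then there is a $37\eta$-completion on $X$.
\end{Lem}
Both proofs use the notation
\[
d_0=\max\{\partial g,\partial h\},\qquad e=d-d_0.
\]
Thus $\varphi$ is an $\eta$-completion on $Y$ exactly when
\begin{equation}\label{eqn:completion}
|e-(\partial\varphi-d_0)_+|\le\eta\quad\mbox{on $Y\times Y$}.
\end{equation}

\paragraph{Proof of Lemma~\ref{lem:exact}.}
Here ``completion'' means $0$-completion. By hypothesis $e\ge0$. Write
$x\to y$ if $e(x,y)>0$, and let $G$ be the undirected graph on $X$ underlying
this relation. Put $t=g-h$. With a function $\varphi$ we associate
$p=\varphi-g$ and $q=\varphi-h$, so that $q-p=t$.

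If $\varphi$ is a completion on a set containing $x,y$, then $x\to y$ holds
if and only if $p(x)<p(y)$ and $q(x)<q(y)$. In particular, $x\to y$ excludes
$y\to x$. It follows that a function $\varphi$ is a completion on $Y$ if and
only if the following hold for all distinct $x,y\in Y$:
\begin{itemize}
\item[(i)] If $x\to y$, then $\partial\varphi(x,y)=d(x,y)$.
\item[(ii)] If $x,y$ are nonadjacent and $t(x)\le t(y)$, then $p(x)\ge p(y)$
and $q(x)\le q(y)$.
\end{itemize}

We first observe:
\begin{itemize}
\item[($*$)] Let $S$ induce a connected subgraph of $G$ with at least two
vertices, and let $w\notin S$ have no neighbor in $S$. Then $t(w)<\min_S t$
or $t(w)>\max_S t$.
\end{itemize}
Indeed, otherwise $S$ contains an edge $xy$ with $t(x)\le t(w)\le t(y)$. By
(ii), a completion on $\{x,w,y\}$ has $p(x)\ge p(y)$ and $q(x)\le q(y)$,
which is impossible for adjacent $x,y$.

Suppose that $G$ has an induced cycle of length $l\ge5$. By ($*$), each of
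its vertices has either a smaller or a larger $t$-value than all of its
nonneighbors on the cycle. Nonadjacent vertices are of opposite kinds, so the
complement of the cycle is bipartite. But this complement is a $5$-cycle if
$l=5$ and contains a triangle if $l\ge6$, a contradiction.

For $x\to y$, give the step from $x$ to $y$ the weight $d(x,y)$, and the
reverse step the weight $-d(x,y)$. Every induced cycle has at most four
vertices, and so has total weight zero by hypothesis. By splitting along
chords, every cycle has total weight zero. Hence there is $\varphi:X\to\RR$
satisfying (i), and we may still add a constant on each component of $G$.

Next we verify (ii) inside a component, by induction on the distance $l\ge2$
between $x$ and $y$ in $G$. Take a shortest path $x=x_0,\ldots,x_l=y$. If
$l\le3$, then by (i) the function $\varphi$ differs on this path from a
completion by a constant, and (ii) holds. If $l\ge4$, apply ($*$) to $x$ and
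$\{x_2,\ldots,x_l\}$, and to $y$ and $\{x_0,x_1,x_2\}$. This gives
$t(x)<t(x_2)<t(y)$. So (ii) for $(x,y)$ follows from (ii) for $(x,x_2)$ and
$(x_2,y)$.

It remains to choose the constants. By ($*$), the components can be listed as
$C_1,\ldots,C_n$ so that $\max_{C_i}t\le\min_{C_j}t$ for $i<j$. Consider
consecutive components $C,C'$. Let $x$ minimize $p$ and $y$ maximize $q$ on
$C$. If $x,y$ are distinct and nonadjacent, then by (ii) one of them does
both. So we may assume that $x,y$ are equal or adjacent. In the same way,
take equal or adjacent $x',y'$ such that $x'$ maximizes $p$ and $y'$
minimizes $q$ on $C'$. We claim that
\[
q(y)-p(x)\le q(y')-p(x').
\]
By (i), neither side changes if $\varphi$ is replaced by a completion on
$\{x,y,x',y'\}$, and for such a completion the inequality follows from (ii).
Therefore, after adding $p(x)-p(x')$ to $\varphi$ on $C'$, we have
$\min_Cp\ge\max_{C'}p$ and $\max_Cq\le\min_{C'}q$.

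Do this successively for $C_2,\ldots,C_n$. Then $p(x)\ge p(y)$ and
$q(x)\le q(y)$ whenever $x\in C_i$, $y\in C_j$, and $i<j$. If $t(x)=t(y)$,
both inequalities are equalities, so they also hold with $x,y$ exchanged.
Thus (ii) holds on $X$. \qed

\paragraph{Proof of Lemma~\ref{lem:approx}.}
We follow the previous proof, with the points $(p,q)$ replaced by rectangles
whose sides are long compared with $\eta$. The side lengths will absorb the
errors.

By hypothesis $e\ge-\eta$. Call an ordered pair $I=(x_I,y_I)$ {\em steep} if
$e(I)>36\eta$. If there is no steep pair, take $\varphi=g$. Otherwise let
$\Sigma$ be the set of steep pairs. A {\em placement} of a subset of $\Sigma$
assigns a real $\omega_I$ to each member $I$. For a placement, define
\[
\begin{array}{ll}
p_I^-=\omega_I-g(x_I),&p_I^+=\omega_I+d(I)-g(y_I),\\
q_I^-=\omega_I-h(x_I),&q_I^+=\omega_I+d(I)-h(y_I),\\[2pt]
P(I,J)=p_J^+-p_I^-,&Q(I,J)=q_J^+-q_I^-,\\[2pt]
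m(I,J)=\min\{P(I,J),Q(I,J)\},&\sigma(I,J)=\max\{P(I,J),Q(J,I)\}.
\end{array}
\]
Both $P(I,J)$ and $Q(I,J)$ equal $\omega_J-\omega_I$ plus a number that does
not depend on the placement. The side lengths $P(I,I)$ and $Q(I,I)$ exceed
$36\eta$. We have $P(I,J)+P(J,K)=P(I,K)+P(J,J)$, and likewise for $Q$. Hence
\begin{equation}\label{eqn:absorb}
\sigma(I,K)<\sigma(I,J)+\sigma(J,K)-36\eta.
\end{equation}
Write $e_{IJ}=e(x_I,y_J)$. It suffices to find a placement of $\Sigma$ with
\begin{equation}\label{eqn:goal}
m(I,J)-e_{IJ}=\omega_J+d(J)-\omega_I-d(x_I,y_J)\le37\eta\qquad(I,J\in\Sigma).
\end{equation}
Indeed, define $\varphi(x)=\min_{I\in\Sigma}\{\omega_I+d(x_I,x)\}$, as in
McShane's extension formula~\cite{McShane}. The triangle inequality gives
$\partial\varphi\le d$. For $J\in\Sigma$ we have $\varphi(x_J)\le\omega_J$
and, by (\ref{eqn:goal}), $\varphi(y_J)\ge\omega_J+d(J)-37\eta$. On the other
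pairs $d_0\ge d-36\eta$. So
$d-37\eta\le\max\{d_0,\partial\varphi\}\le d+\eta$, as required.

{\em Step 1: a partial order.}
Call a placement {\em good} if $|e_{IJ}-m(I,J)_+|\le2\eta$ for all $I,J$ in
its domain. Every set of at most eight steep pairs has a good placement. To
see this, take an $\eta$-completion $\psi$ on their points and put
$\omega_I=\psi(x_I)$. By steepness, $|\partial\psi(J)-d(J)|\le\eta$. Hence
$m(I,J)$ is within $\eta$ of $(\partial\psi-d_0)(x_I,y_J)$, and
(\ref{eqn:completion}) applies.

Let $G$ be the graph on $\Sigma$ in which distinct $I,J$ are adjacent if
$e_{IJ}>2\eta$ or $e_{JI}>2\eta$. If $e_{IJ}>2\eta$, then every good
placement has $m(I,J)>0$, and so $|m(I,J)-e_{IJ}|\le2\eta$. Therefore:
\begin{itemize}
\item[(1)] For adjacent $I,J$, the values of $\omega_J-\omega_I$ in any two
good placements differ by at most $4\eta$.
\end{itemize}
Now let $I,J$ be distinct and nonadjacent. A good placement has
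$m(I,J)\le4\eta$ and $m(J,I)\le4\eta$. Since $P(I,J)+P(J,I)$ and
$Q(I,J)+Q(J,I)$ both exceed $72\eta$, it has $\sigma(I,J)\le4\eta$ or
$\sigma(J,I)\le4\eta$. The number $\lambda(I,J)=P(I,J)+Q(J,I)$ is independent
of the placement, and $\lambda(I,J)+\lambda(J,I)>144\eta$. For distinct
nonadjacent $I,J$, write $I\prec J$ if $\lambda(I,J)\le8\eta$. Then exactly
one of $I\prec J$ and $J\prec I$ holds, and:
\begin{itemize}
\item[(2)] If $I\prec J$, then $\sigma(I,J)\le4\eta$ in every good placement.
\end{itemize}
The relation $\prec$ is transitive. Indeed, let $I\prec J\prec K$, and take a
good placement of these three distinct pairs. By (2) and (\ref{eqn:absorb}),
$\sigma(I,K)<0$. So $m(I,K)$, $m(K,I)$, and $\lambda(I,K)$ are negative.
Hence $e_{IK},e_{KI}\le2\eta$ and $I\prec K$. Transitivity implies:
\begin{itemize}
\item[(3)] If $S$ induces a connected subgraph of $G$, and $J\notin S$ has no
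neighbor in $S$, then $J$ precedes all members of $S$ or follows all of them.
\end{itemize}
In particular, $\prec$ orders the components of $G$ linearly.

{\em Step 2: placing one component.}
Let $C$ be a component. Take a shortest path $S_0,\ldots,S_l$ from a minimal
element $S_0$ of $C$ to a maximal element $S_l$. By (3), each other $I\in C$
has a neighbor on this path; choose one and call it $S_{\iota(I)}$. Put
$\iota(S_k)=k$. The path and the chosen edges form a spanning tree of $C$.
Place $C$ so that, for each tree edge $IJ$, the difference
$\omega_J-\omega_I$ is that of some good placement of $\{I,J\}$.

Suppose that $|\iota(I)-\iota(J)|\le5$. The tree path from $I$ to $J$ has at
most eight vertices, and so has a good placement. By (1), our value of
$\omega_J-\omega_I$ is within $7\cdot4\eta=28\eta$ of its value in that good
placement. Since $S_0,\ldots,S_l$ is a shortest path, adjacent $I,J$ satisfy
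$|\iota(I)-\iota(J)|\le3$. Hence:
\begin{itemize}
\item[(4)] For equal or adjacent $I,J\in C$, we have
$m(I,J)-e_{IJ}\le30\eta$, and $\omega_J-\omega_I$ is within $32\eta$ of its
value in every good placement.
\end{itemize}
We next show, by induction on $|\iota(I)-\iota(J)|$:
\begin{itemize}
\item[(5)] If $I,J\in C$ and $I\prec J$, then $\sigma(I,J)\le32\eta$.
\end{itemize}
For $|\iota(I)-\iota(J)|\le5$, this follows from (2) and the bound $28\eta$
above. Otherwise choose $k$ between $\iota(I)$ and $\iota(J)$, differing from
each by at least $3$. Again because $S_0,\ldots,S_l$ is a shortest path, $I$
has no neighbor on the tree path from $S_k$ to $J$, and $J$ has no neighbor
on the tree path from $I$ to $S_k$. By (3), $I\prec S_k\prec J$. Now (5)
follows from the induction hypothesis and (\ref{eqn:absorb}).

As the side lengths exceed $36\eta$, (5) implies that, within a component,
\begin{equation}\label{eqn:monotone}
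I\prec J\quad\Longrightarrow\quad
p_J^-<p_I^-,\quad p_J^+<p_I^+,\quad q_J^->q_I^-,\quad q_J^+>q_I^+.
\end{equation}

{\em Step 3: joining the components.}
Let $C\prec C'$ be consecutive components, each placed as in Step~2. Let
$I_1$ minimize $p^-$ and $I_2$ maximize $q^+$ on $C$. Let $J_1$ maximize
$p^+$ and $J_2$ minimize $q^-$ on $C'$. By (\ref{eqn:monotone}), $I_1,I_2$
are equal or adjacent, and so are $J_1,J_2$. The sum
\[
P(I_1,J_1)+Q(J_2,I_2)=(q_{I_2}^+-p_{I_1}^-)+(p_{J_1}^+-q_{J_2}^-)
\]
depends on the placement only through $\omega_{I_2}-\omega_{I_1}$ and
$\omega_{J_1}-\omega_{J_2}$. By (2), it is at most $8\eta$ in a good
placement of $\{I_1,I_2,J_1,J_2\}$. By (4), it is therefore at most $72\eta$
in ours. Adding a constant to $\omega$ on $C'$ raises $P(I_1,J_1)$ and lowers
$Q(J_2,I_2)$ by that constant. So we can make both at most $36\eta$, which
means that $\sigma\le36\eta$ on $C\times C'$.

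Do this for all components in order; (4) and (5) are unaffected. By (5) and
(\ref{eqn:absorb}), we now have $\sigma(I,J)\le36\eta$ whenever $I\prec J$.
Both $m(I,J)$ and $m(J,I)$ are at most $\sigma(I,J)$, and $e\ge-\eta$. This
proves (\ref{eqn:goal}) for distinct nonadjacent pairs, and (4) proves it for
the others. \qed

\subsection{Proofs of Theorems~\ref{thm:menger} and \ref{thm:stable}}
\label{subsec:proofs}

Let $s$ be a positive integer, and suppose that $\Delta(Y)\le\epsilon$
whenever $|Y|\le4+4s$. We claim that some candidate has a
$47\epsilon$-completion on every set of at most $s$ points. If not, choose
for each of the four candidates a set of at most $s$ points on which it has
none. Let $Y$ be the union of these sets and $Z$. Then $|Y|\le4+4s$, and no
candidate has a $47\epsilon$-completion on $Y$. This contradicts
Lemma~\ref{lem:two}.

With $s=4$ and $\epsilon=0$, Lemma~\ref{lem:exact} now gives (b)
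$\Rightarrow$ (a) in Theorem~\ref{thm:menger}; the converse is trivial. With
$s=16$, Lemma~\ref{lem:approx} gives
$\Delta(X)\le37\cdot47\,\epsilon=1739\,\epsilon$, which is
Theorem~\ref{thm:stable}. \qed

\section{A local characterization of Barvinok rank three}\label{sec:matrix}

For a real matrix $A$, let $\delta(A)$ be the least value of
$\max_{i,j}|a_{ij}-a'_{ij}|$ over all matrices $A'$ of Barvinok rank at most
three. As with $\Delta$, the minimum is attained. The {\em size} of a matrix
is the larger of its numbers of rows and columns. We prove the following two
theorems.

\begin{Thm}\label{thm:rank}
For a real matrix $A$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $A$ has Barvinok rank at most $3$.
\item[{\rm (b)}] Every submatrix of $A$ of size at most $400$ has Barvinok
rank at most $3$.
\end{itemize}
\end{Thm}
\begin{Thm}\label{thm:rankstable}
If $\delta(B)\le\epsilon$ for every submatrix $B$ of $A$ of size at most
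$68^2$, then $\delta(A)\le5217\,\epsilon$.
\end{Thm}

We represent both the rows and the columns of $A$ by points of the tropical
polytope spanned by the columns, in such a way that each entry becomes a
directed distance. Up to signs, this is the representation of Hirai and
Koichi~\cite[Section 2.3]{HK}; the underlying duality between rows and
columns is due to Develin and Sturmfels~\cite{DS04}. We include the short
proofs that we need.

Let $X_A$ be the disjoint union of the row set $R$ and the column set of $A$.
Define $\pi_x\in\RR^R$ for a column $j$ and for a row $i$ by
\[
\pi_j(i')=a_{i'j},\qquad \pi_i(i')=\max_{j'}\,(a_{i'j'}-a_{ij'})\qquad
(i'\in R).
\]
Then $d_A(x,y)=\max_{i'\in R}(\pi_y(i')-\pi_x(i'))$ is a directed metric on
$X_A$. For a row $i$ and any $y\in X_A$, we have $\pi_i(i)=0$ and
$\pi_y(i')\le\pi_i(i')+\pi_y(i)$. Thus $d_A(i,y)=\pi_y(i)$. So for rows
$i,i_1$ and columns $j,j_1$,
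\begin{equation}\label{eqn:dA}
\begin{aligned}
d_A(i,j)&=a_{ij},&
d_A(j,i)&=\max_{i',j'}\,(a_{i'j'}-a_{ij'}-a_{i'j}),\\
d_A(i,i_1)&=\max_{j'}\,(a_{ij'}-a_{i_1j'}),&
d_A(j,j_1)&=\max_{i'}\,(a_{i'j_1}-a_{i'j}).
\end{aligned}
\end{equation}

\begin{Lem}\label{lem:transfer}
With respect to $d_A$, we have $\delta(A)\le\Delta(X_A)\le3\,\delta(A)$.
\end{Lem}
\begin{proof}
If $F$ is an $\epsilon$-embedding of $X_A$, then the matrix with entries
$\max_k(f_k(j)-f_k(i))$ has Barvinok rank at most three and is within
$\epsilon$ of $A$. This gives the first inequality.

By (\ref{eqn:dA}), changing each entry by at most $\epsilon$ changes $d_A$ by
at most $3\epsilon$. So for the second inequality it is enough to show that
(\ref{eqn:factor}) with $r=3$ implies $\Delta(X_A)=0$. Put
$f_k(x)=\min_{i\in R}(\pi_x(i)-b_{ik})$. Then $\partial f_k\le d_A$. Each
$\pi_x$ is a max-plus combination of the columns of $A$. Hence there are
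reals $\lambda_k$ with $\pi_x(i)=\max_k(b_{ik}+\lambda_k)$ for all $i$.
Necessarily $\lambda_k\le f_k(x)$, and therefore
\[
\pi_x(i)=\max_k\,(b_{ik}+f_k(x))\qquad(x\in X_A,\ i\in R).
\]
This implies $\pi_y(i)-\pi_x(i)\le\max_k\partial f_k(x,y)$. Thus $d_A=D_F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rank} and \ref{thm:rankstable}]
Let $Y\subseteq X_A$ with $2\le|Y|\le N$. For each ordered pair of distinct
points of $Y$, the value in (\ref{eqn:dA}) is attained using at most one
further row and one further column. Let $B$ be the submatrix formed by $Y$
and all these rows and columns. Its size is at most $N+N(N-1)=N^2$, and
$d_B=d_A$ on $Y\times Y$. By Lemma~\ref{lem:transfer},
$\Delta(Y)\le3\,\delta(B)$.

Take $N=20$. Under (b), Theorem~\ref{thm:menger} gives $\Delta(X_A)=0$, and
so $\delta(A)=0$. The implication (a) $\Rightarrow$ (b) is obvious. Taking
$N=68$ and using Theorem~\ref{thm:stable}, we obtain
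$\delta(A)\le\Delta(X_A)\le1739\cdot3\,\epsilon$.
\end{proof}

Nothing similar holds for larger rank. For $r=4$ this is due to
Shitov~\cite{Shitov14b}. To keep the paper self-contained, we give an example
for every $r\ge4$.

\begin{Prop}\label{prop:four}
For $r\ge4$ and $n\ge3$, there is a matrix of Barvinok rank greater than $r$
whose submatrices with fewer than $n$ rows all have Barvinok rank at most
$r$.
\end{Prop}
\begin{proof}
Define integer vectors in $\RR^{r-1}$, padded with zeros after the third
coordinate, by
\[
x_0=(0,-n,1),\quad x_i=(i,-i,0)\ \ (0<i<n),\quad
y_j=(j+1,-j,\tau_j)\ \ (0\le j<n),
\]
where $\tau_0=\tau_{n-1}=1$ and $\tau_j=0$ otherwise. Then $x_i\le y_j$
coordinatewise if and only if $i\equiv j$ or $j+1\pmod n$. Call such $(i,j)$
{\em incident}. The incident pairs are the edges of a cycle of length $2n$
through the row and column indices.

Give row $i$ the vector $(x_i,0)\in\RR^r$, and column $j$ the vector
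$(-y_j-(\frac12,\ldots,\frac12),0)$. For $1\le k<r$, add a row $k^*$ and a
column $k^*$, both with the vector that is $0$ in coordinate $k$ and $-3n$
elsewhere. Form the product (\ref{eqn:factor}). Its entries satisfy
\[
a_{k^*k^*}=0,\quad a_{k^*l^*}=-3n\ \ (k\ne l),\quad a_{ik^*}=x_{ik},\quad
a_{k^*j}=-y_{jk}-\tfrac12.
\]
In $a_{ij}$, the maximum of the first $r-1$ terms is at most $-\frac12$ if
$(i,j)$ is incident, and at least $\frac12$ otherwise. So the incident
entries are $0$. Let $A$ be obtained by raising $a_{00}$ to $\frac14$.

Suppose that $A$ has a factorization with $r$ terms. Two entries
$a_{ij},a_{i'j'}$ attained by a common term satisfy
$a_{ij}+a_{i'j'}\le a_{ij'}+a_{i'j}$. Hence the entries $a_{k^*k^*}$ are
attained by $r-1$ different terms, and none of these terms attains an
incident entry. The remaining term attains all incident entries, so their
alternating sum around the cycle is zero. But this sum is $\pm\frac14$, a
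contradiction.

A submatrix with fewer than $n$ rows omits one of the rows $0,\ldots,n-1$. If
it omits row $0$, the original factorization applies. Otherwise delete an
omitted row and the edge $(0,0)$ from the cycle, and consider the component
containing row $0$. Change the last coordinate to $\frac14$ for its rows and
to $-\frac14$ for its columns. Outside the deleted row, this raises the entry
$(0,0)$ of the product to $\frac14$ and changes no other entry.
\end{proof}

Together with the cases $r\le2$ quoted in the introduction, this answers the
question of Develin, Santos, and Sturmfels for every $r$.
\begin{Cor}\label{cor:N}
For a positive integer $r$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] There is $N(r)$ such that a matrix has Barvinok rank at most
$r$ whenever all its submatrices of size at most $N(r)$ do.
\item[{\rm (b)}] $r\le3$.
\end{itemize}
\end{Cor}

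\section{Fitting tropical triangles}\label{sec:fit}

Since the candidates are explicit, there is no need to enumerate small
subsets in order to find an embedding. Inputs in this section are rational.

\begin{Thm}\label{thm:algorithm}
\begin{itemize}
\item[{\rm (1)}] For a directed metric on $n$ points, $O(n^2)$ arithmetic
operations suffice to find a $0$-embedding or to decide that none exists.
\item[{\rm (2)}] A $47\Delta(X)$-embedding of a directed metric on $X$ can be
found in polynomial time.
\item[{\rm (3)}] For a matrix $A$, one can find in polynomial time a
factorization with three terms whose product is entrywise within
$141\,\delta(A)$ of $A$.
\end{itemize}
\end{Thm}
\begin{proof}
(1). Compute the four candidates. For each, carry out the construction in the
proof of Lemma~\ref{lem:exact}: solve (i) along a spanning forest, sort the
components by $t$, and choose the constants. Then test whether the result is
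a $0$-embedding. All this takes $O(n^2)$ operations. If $\Delta(X)=0$, then
some candidate succeeds by Lemma~\ref{lem:two}.

(2). By Lemma~\ref{lem:two} with $Y=X$, it suffices to find for each
candidate an $\eta$-completion with least $\eta$. For each value $\tau$ taken
by $e$, consider the following linear program in $(\varphi,\eta)$:
\[
\begin{array}{ll}
\mbox{Minimize}&\eta\\
\mbox{subject to}&\eta\ge\tau,\\
&d_0\le d+\eta\ \mbox{ and }\ \partial\varphi\le d+\eta\quad
\mbox{on all pairs},\\
&\partial\varphi\ge d-\eta\quad\mbox{on all pairs with $e>\tau$}.
\end{array}
\]
Every feasible solution is an $\eta$-completion. Conversely, an
$\eta$-completion is feasible when $\tau$ is the largest value of $e$ not
exceeding $\eta$. Such a value exists because $e(x,x)=0$.

(3). Apply (2) to $d_A$, and use Lemma~\ref{lem:transfer} and its proof.
\end{proof}

Part (3) has a geometric reading. Regard the columns of $A$ as data points in
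$\RR^R/(1,\ldots,1)\RR$ with the tropical distance
$\max_i(v_i-w_i)-\min_i(v_i-w_i)$. This is twice the least $l_\infty$-distance
between representatives. Hence $2\delta(A)$ is the minimum, over all tropical
polytopes with three generators, of the largest distance from a data point to
the polytope. Such triangles serve as two-dimensional summaries in the
tropical principal component analysis of Yoshida, Zhang, and
Zhang~\cite{YZZ}, where the sum of the distances is minimized. For the
largest distance, Theorem~\ref{thm:algorithm}~(3) finds a triangle that is
optimal up to a constant factor. Theorem~\ref{thm:rankstable} shows that the
optimum value is determined, up to a constant factor, by a bounded number of
data points and coordinates.

\end{document}
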